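\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Ol}{\mathcal{O}}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ima}{Im}

\begin{document}

\title[The slice Dolbeault complex]{The slice Dolbeault complex and separation of singularities in two variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Dolbeault complex of a slice-open set consists of the $(0,q)$-forms whose coefficients are smooth path-slice functions. We prove a Cartan--Serre theorem for it: in at most two quaternionic variables, the complex of a $2$-path-symmetric set is exact if and only if all slices are pseudoconvex. In particular, it is exact on every domain of existence, with no assumption on axial symmetry, topology or boundary. In three or more variables exactness fails on a domain of existence with convex slices. The main step is a theorem of classical complex analysis, which extends Aronszajn's separation of singularities to $\C^2$: if three pseudoconvex open sets have the same pairwise intersection $X$, then every holomorphic function on $X$ is a sum of functions holomorphic on the three sets. The proof combines a Hartogs-type extension lemma with an analytic version of Bernstein's inequality for the Weyl algebra.
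\end{abstract}

\maketitle

\section{Introduction}

The slice regular functions of Gentili and Struppa \cite{GS} are holomorphic on each complex plane of the quaternions. On an axially symmetric slice domain such a function is induced by a single holomorphic stem function, so global problems can be transferred to complex analysis. In this setting the inhomogeneous Cauchy--Riemann equation was solved by Colombo and Mongodi \cite{CM}, and the Cousin problems were studied by Prezelj and Vlacci \cite{PV}.

Dou, Ren and Sabadini \cite{DRS1} showed that axially symmetric domains are not the natural domains of the theory. They introduced the slice topology and path-slice functions, and later carried both over to several variables \cite{DRS2}. They named three subjects to which a global theory should lead: slice Riemann surfaces, domains of slice regularity and slice Dolbeault complexes. The first two have been studied in \cite{DR,DJRS}. In particular, Dou, Jin, Ren and Sabadini \cite{DJRS} proved that the domains of existence in one variable are the $2$-path-symmetric sets. This article concerns the third subject, through the following question.

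\medskip
\textbf{On which slice-open sets can the $\db$-equation be solved?}
\medskip

The difficulty is that different slices may extend different components of the stem function, in different directions. Solving the equation on each slice leaves infinitely many holomorphic errors, and one vector-valued function has to correct all of them. In one variable this is a Cousin problem on the open Riemann surface obtained by gluing the slices. In two variables the glued manifold need not be Stein, and Cartan's Theorem B does not apply.

Already for three slices one meets the problem of separation of singularities. Aronszajn \cite{Aro} proved that $\Ol(D_1\cap D_2)=\Ol(D_1)+\Ol(D_2)$ for open sets in $\C$. The corresponding problem in several variables, for two or more sets, is discussed by Aizenberg \cite{Aiz}. The statement is false in $\C^2$, as the function $1/(z_1z_2)$ on $(\C\times\C^*)\cap(\C^*\times\C)$ shows. We prove that it becomes true for three pseudoconvex sets with a common pairwise intersection. When the three sets are themselves the pairwise intersections of three other pseudoconvex sets, this follows from the vanishing of $H^2(U,\Ol)$ for open $U\subset\C^2$. Our theorem requires no such structure.

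Two tools make this generality possible. The first is an extension lemma for systems of holomorphic functions near a nonsmooth boundary. Its proof uses semiconvexity and Jensen's lemma, as in the work of S{\l}odkowski \cite{Slo} on $q$-plurisubharmonic functions and in the theory of viscosity solutions \cite{CIL}. The second replaces Runge's theorem in the passage to the limit. It bounds the length of chains of spaces of holomorphic functions which are stable under the Weyl algebra. Its proof is a quantitative form of Joseph's proof of Bernstein's inequality \cite{Ber,Cou}, with the metric entropy of \cite{KT} in place of dimension.

The paper is organized as follows. Section \ref{sc-mr} contains the definitions and the main results. In Section \ref{sc-dc} we express slice Dolbeault cohomology in terms of holomorphic functions. Section \ref{sc-el} proves the extension lemma, and Section \ref{sc-rl} applies it to sublevel sets. The theorem on chains is proved in Section \ref{sc-ch}, and the proofs of the positive results are completed in Section \ref{sc-pf}. Section \ref{sc-ex} gives the counterexample in three variables.

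\section{Main results}\label{sc-mr}

Let $\Sph=\{I\in\HH:I^2=-1\}$. For $z=x+yi\in\C^n$ and $I\in\Sph$ put $z^I=x+yI$, and let
\[
\HH^n_s:=\{z^I:z\in\C^n,\ I\in\Sph\}
\]
be the slice cone. Thus $\HH^1_s=\HH$. For $\Omega\subset\HH_s^n$ and $f:\Omega\to\HH$ we write
\[
D_I:=\{z\in\C^n:z^I\in\Omega\},\qquad f_I(z):=f(z^I).
\]
We call the sets $D_I$ the \emph{slices} of $\Omega$. The set $\Omega$ is \emph{slice-open} if all slices are open. Let $\HH_I$ denote $\HH$ with the complex structure given by left multiplication by $I$. The function $f$ is \emph{slice regular} if every $f_I:D_I\to\HH_I$ is holomorphic. The next two notions are taken from \cite{DRS1,DRS2,DJRS}.

\begin{defn}
In this definition $\gamma$ ranges over the paths in $\C^n$ with $\gamma(0)\in\R^n$.
\begin{enumerate}[label=(\roman*)]
\item A function $f:\Omega\to\HH$ is \emph{path-slice} if for each $\gamma$ there is a map $F_\gamma:[0,1]\to\HH^{2\times1}$ such that $f_I\circ\gamma=(1,I)F_\gamma$ whenever $\gamma\subset D_I$.
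\item A slice-open set is \emph{$2$-path-symmetric} if each $\gamma$ which lies in $D_J\cap D_K$ for some $J\neq K$ lies in every $D_I$.
\end{enumerate}
\end{defn}

Slice regular functions are path-slice by the representation formula \cite{DRS1,DRS2}. We call $\Omega$ a \emph{domain of existence} if it carries a slice regular function $f$ such that no $f_I$ can be continued holomorphically across a boundary point of $D_I$. The slices of such a set are pseudoconvex. The set is also $2$-path-symmetric, because the representation formula continues $f_I$ along any path $\gamma\subset D_J\cap D_K$ starting at a real point.

\begin{defn}
Let $\Omega$ be $2$-path-symmetric. Let $\mathcal A^q(\Omega)$ be the space of forms $\sum_{|\alpha|=q}f_\alpha\,d\bar z^\alpha$ whose coefficients are path-slice and of class $C^\infty$ on each slice. Put
\[
(\db_kf)_I:=\frac12\Big(\frac{\partial}{\partial x_k}+I\frac{\partial}{\partial y_k}\Big)f_I,\qquad \db:=\sum_{k=1}^nd\bar z_k\wedge\db_k .
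\]
We call $(\mathcal A^\bullet(\Omega),\db)$ the \emph{slice Dolbeault complex}, and denote its cohomology by $H^q(\Omega)$.
\end{defn}

We check in Section \ref{sc-dc} that $\db$ is well defined. The space $H^0(\Omega)$ consists of the slice regular functions.

\begin{rmk}
The path-slice condition cannot be dropped, even for $\Omega=\HH$. Let $g_I$ be smooth, supported in a disc in the upper half-plane, and of nonzero integral. Let $g$ vanish outside $\R+I\R$. Suppose that $\db_1u=g$, with $u$ smooth on each slice. After subtracting the entire slice regular function which agrees with $u$ on another slice, we have $u=0$ on $\R$. Then $u_I$ has compact support, which forces $\int g_I=0$.
\end{rmk}

\begin{thm}[Cartan--Serre Theorem]\label{th-main}
Let $n\le2$ and let $\Omega\subset\HH^n_s$ be $2$-path-symmetric. The following statements are equivalent:
\begin{enumerate}[label=(\roman*)]
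\item $H^q(\Omega)=0$ for all $q\ge1$;
\item $H^1(\Omega)=0$;
\item every slice of $\Omega$ is pseudoconvex.
\end{enumerate}
In particular, the slice Dolbeault complex is exact in positive degrees on every domain of existence in $\HH$ or $\HH^2_s$.
\end{thm}

The restriction on $n$ is sharp.

\begin{thm}\label{th-three}
For every $n\ge3$ there is a domain of existence $\Omega\subset\HH^n_s$ with convex slices such that $\dim H^1(\Omega)=\infty$.
\end{thm}

Theorem \ref{th-main} rests on the following statement, in which quaternions do not appear.

\begin{thm}[Separation of Singularities]\label{th-sep}
Let $n\le2$, and let $j$ range over a finite or countable set with at least two elements. Let $X\subset\C^n$ be open, and let $D_j\supset X$ be pseudoconvex open sets such that the sets $D_j\cap\partial X$ are pairwise disjoint. Let $\lambda_j:E\to E_j$ be linear maps of finite-dimensional complex spaces such that $(\lambda_i,\lambda_j):E\to E_i\oplus E_j$ is bijective for $i\ne j$.

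Then for any functions $h_j\in\Ol(X,E_j)$ there is $F\in\Ol(X,E)$ such that, for every $j$, the function $h_j-\lambda_jF$ extends holomorphically to $D_j$.
\end{thm}

Take three linear forms on $E=\C^2$ with $\lambda_1+\lambda_2+\lambda_3=0$, and take $h_2=h_3=0$. This gives the following consequence.

\begin{cor}\label{co-three}
If $D_1,D_2,D_3\subset\C^2$ are pseudoconvex open sets and $D_i\cap D_j=X$ for all $i\neq j$, then
\[
\Ol(X)=\Ol(D_1)+\Ol(D_2)+\Ol(D_3).
\]
\end{cor}

The last result holds in all dimensions. A space of holomorphic functions is called \emph{invariant} if it is stable under multiplication by the coordinates $z_k$ and under the derivatives $\partial/\partial z_k$.

\begin{thm}[Bounded Length]\label{th-chain}
Let $U$ be a finite disjoint union of open subsets of $\C^n$, let $K\subset U$ be compact, and let $r\ge1$. There is a number $N_0=N_0(U,K,r)$ with the following property. Let $M_0\supset M_1\supset\dots\supset M_N$ be invariant subspaces of $\Ol(U,\C^r)$. If no $M_i$ is dense in $M_{i-1}$ for uniform convergence on $K$, then $N\le N_0$.
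\end{thm}

\section{The slice Dolbeault complex}\label{sc-dc}

Throughout this section $\Omega\subset\HH^n_s$ is $2$-path-symmetric and $n$ is arbitrary. Put $E=\HH\otimes_\R\C$ and define
\[
\pi_I:E\to\HH_I,\qquad \pi_I(a+bi)=a+Ib .
\]
This map is complex linear. For $J\ne K$ the map $(\pi_J,\pi_K)$ is bijective, since $J-K$ is invertible.

Let $X$ be the union of the components of $D_J\cap D_K$ which meet $\R^n$. By $2$-path-symmetry, $X$ does not depend on the pair $J\ne K$ and lies in every slice. It is invariant under conjugation. Since $X$ is closed in $D_J\cap D_K$, the sets $D_I\cap\partial X$ are pairwise disjoint. They are open in $\partial X$, so at most countably many are nonempty.

A path from a real point which lies in two slices lies in $X$, and every point of $X$ is the endpoint of such a path. Hence $f$ is path-slice if and only if there is $F:X\to E$ with $f_I=\pi_IF$ on $X$ for all $I$. The function $F$ is determined by any two of the $f_I$, and it is smooth when they are.

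Let $\mathcal C^q$ be the complex vector space of all families $(G,(g_I)_{I\in\Sph})$ in which
\begin{itemize}
\item $G$ is a smooth $E$-valued $(0,q)$-form on $X$;
\item $g_I$ is a smooth $\HH_I$-valued $(0,q)$-form on $D_I$;
\item $g_I=\pi_IG$ on $X$.
\end{itemize}
The usual operator $\db$ makes $\mathcal C^\bullet$ a complex. The rules
\[
(\sigma G)(z)=\overline{G(\bar z)},\qquad(\sigma g)_I(z)=g_{-I}(\bar z),
\]
applied to the coefficients, define an antilinear involution which commutes with $\db$. Here the bar on $E$ is conjugation of the factor $\C$. The fixed families are exactly the elements of $\mathcal A^q(\Omega)$. Indeed, $z^I=\bar z^{-I}$ is the only identification between nonreal points, and a fixed $G$ takes values in $\HH$ at real points. Thus $\db$ is well defined on $\mathcal A^\bullet(\Omega)$, and
\begin{equation}\label{eq-cx}
H^q(\Omega)\otimes_\R\C=H^q(\mathcal C^\bullet).
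\end{equation}

Fix a countable set $\mathbb J\subset\Sph$, with at least two elements, which contains all $I$ with $D_I\cap\partial X\ne\varnothing$. For $I\notin\mathbb J$, every form on $X$ extends by zero to $D_I$. Let $Y$ be obtained by gluing the sets $D_I$, $I\in\mathbb J$, along $X$. Since the sets $D_I\cap\partial X$ are disjoint, $Y$ is Hausdorff. It is therefore a second countable complex manifold spread over $\C^n$.

\begin{prop}\label{pr-coh}
Assume that all slices are pseudoconvex. Then $H^q(\Omega)=0$ for $q\geq2$, and $H^1(\Omega)\otimes\C$ is the cokernel of the map
\begin{equation}\label{eq-map}
\Ol(X,E)\times\prod_I\Ol(D_I,\HH_I)\to\prod_I\Ol(X,\HH_I),\qquad (F,(f_I))\mapsto(f_I-\pi_IF).
\end{equation}
\end{prop}

\begin{proof}
Consider the same map on smooth $(0,q)$-forms. Its kernel is $\mathcal C^q$. We claim that it is onto.

Let forms $k_I$ on $X$ be given. Choose linear right inverses $s_I$ of $\pi_I$ and a partition of unity $(\chi_I)_{I\in\mathbb J}$ on $Y$ subordinate to the sets $D_I$. Put $G=-\sum\chi_Is_Ik_I$ on $X$. For $I\in\mathbb J$, only $\chi_I$ is nonzero near a point of $D_I\setminus X$. So $k_I+\pi_IG$ vanishes near such a point and extends by zero to $D_I$. For $I\notin\mathbb J$ the extension is automatic. This proves the claim.

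The set $X$ is pseudoconvex, being a union of components of $D_J\cap D_K$. Hence the Dolbeault cohomology of $X$ and of all $D_I$ vanishes in positive degrees \cite{Hor}. The long exact sequence and \eqref{eq-cx} give the result.
\end{proof}

The necessity of pseudoconvexity follows from Serre's classical argument with complex lines.

\begin{prop}\label{pr-nec}
If $n=2$ and $H^1(\Omega)=0$, then every slice is pseudoconvex.
\end{prop}

\begin{proof}
Fix $I$, and enlarge $\mathbb J$ so that $I\in\mathbb J$. Let $B\subset D_I$ be a ball and let $a\in\partial B\cap\partial D_I$. It suffices to find a holomorphic function on $D_I$ which is unbounded on $B$ near $a$.

Choose complex affine coordinates in which the line $z_1=0$ contains $a$ and the center of $B$. Take points $a_\nu\in B$ on this line with $a_\nu\to a$. If $a\in D_J\cap\partial X$ for some $J$, choose this $J$, which is unique and different from $I$. Otherwise choose any $J\in\mathbb J\setminus\{I\}$. Let $Y'\subset Y$ be the union of the sets $D_K$ with $K\in\mathbb J\setminus\{J\}$.

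The points $a_\nu\in D_I$ have no accumulation point in $Y'$. Indeed, an accumulation point in $D_K$ would give $K\ne I$ and $a\in D_K\cap\partial X$. The Riemann surface $R=Y'\cap\{z_1=0\}$ has no compact component, so there is $g\in\Ol(R)$ with $g(a_\nu)\to\infty$. Extend $g$ near $R$ independently of $z_1$ and multiply by a cutoff function. We obtain an extension $\tilde g\in C^\infty(Y')$ which is holomorphic near $R$. The form $\omega=\db\tilde g/z_1$ is smooth and closed on $Y'$.

Take $0\ne w\in\ker\pi_J$, so that $\pi_Iw\ne0$. Put $G=\omega w$, $g_J=0$, and $g_K=\omega\,\pi_Kw$ for $K\in\mathbb J\setminus\{J\}$. For $K\notin\mathbb J$, extend $\pi_KG$ by zero. This is a closed element of $\mathcal C^1$, so it equals $\db(U,(u_K))$ for some element of $\mathcal C^0$. The function $\tilde g\,\pi_Iw-z_1u_I$ is holomorphic on $D_I$ and unbounded along $(a_\nu)$.
\end{proof}

\section{An extension lemma}\label{sc-el}

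A function $g$ is \emph{semiconvex} if locally $g+C|z|^2$ is convex for some $C$. Such a function is locally Lipschitz. Its subdifferential $\nabla^-g(z)$ is a nonempty compact convex set, which depends upper semicontinuously on $z$. A point $z$ is \emph{critical} if $0\in\nabla^-g(z)$.

We use two standard facts \cite[Theorem A.2 and Lemma A.3]{CIL}. By Alexandrov's theorem, $g$ has a second-order Taylor expansion almost everywhere. Jensen's lemma says that, in any neighborhood of a strict local maximum of $g$, the points at which $g$ plus some linear function has a local maximum form a set of positive measure. We write $\mathcal Lg$ for the Levi form, normalized by $\mathcal L|z|^2(v)=|v|^2$.

\begin{lem}\label{lm-ext}
Let $\rho_1,\dots,\rho_m$, $m\ge2$, be semiconvex functions near $0\in\C^2$ such that $\rho_j(0)=0$ and $\rho_j-|z|^2$ is plurisubharmonic. Assume that
\begin{equation}\label{eq-max}
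\max(\rho_i,\rho_j)=\rho\qquad\text{for all }i\ne j,
\end{equation}
and that $0$ is not a critical point of $\rho$. In a neighborhood of $0$ put
\[
Z=\{\rho_i>0\text{ for all }i\},\qquad W_j=\{\rho_i>0\text{ for all }i\ne j\}.
\]
Let $N_1,\dots,N_m$ be pairwise complementary subspaces of a finite-dimensional complex space $E$. Let $\Phi:Z\to E^*$ be holomorphic, and suppose that each restriction $\Phi|_{N_j}$ extends to a holomorphic map $\varphi_j:W_j\to N_j^*$.

Then there is a holomorphic map $\tilde\Phi$, from a neighborhood of $0$ to $E^*$, such that $\tilde\Phi|_{N_j}=\varphi_j$ on $W_j$ near $0$, for every $j$.
\end{lem}

\begin{proof}
We have $\nabla^-\rho_j(0)\subset\nabla^-\rho(0)$, and the latter set is convex and misses $0$. So there are a unit vector $e$ and $c>0$ such that, near $0$,
\begin{equation}\label{eq-mon}
\rho_j(x+\tau e)\ge\rho_j(x)+c\tau\qquad(\tau\ge0).
\end{equation}
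Choose $R\le1/2$ and $\Lambda\ge1$ such that, on $B(0,2R)$, all hypotheses and \eqref{eq-mon} hold and all $\rho_j$ are $\Lambda$-Lipschitz. Put $\mu_j=\min_{i\ne j}\rho_i$, so that $W_j=\{\mu_j>0\}$.

For $x\in W_j$, let $r_j(x)$ be the largest $r\le1$ such that the germ of $\varphi_j$ at $x$ extends to $B(x,r)$. The function $r_j$ is continuous, and $-\log r_j$ is plurisubharmonic by Hartogs' theorem. If $r_j(x)<1$, the extension has a singular point $p$ on the boundary sphere, and
\begin{equation}\label{eq-sing}
r_j(x')\le|x'-p|\quad\text{for $x'$ near $x$, with equality at }x'=x.
\end{equation}
In particular, $-r_j^2$ is semiconvex on $\{r_j<1\}$.

Put $A=\Lambda^2/(2R^2)$. For $|x|\le R$ define
\[
M_j=\mu_j-Ar_j^2-\tfrac12|x|^2\ \text{ on }W_j,\qquad M(x)=\max\Big(0,\max_{j:\,x\in W_j}M_j(x)\Big).
\]
The function $M$ is continuous, because $M_j\le\mu_j$. Since $r_j\ge\mu_j/\Lambda$, on the sphere $|x|=R$ we have $M_j\le\Lambda^2/(4A)-R^2/2=0$. Moreover $M_j(x)>0$ implies $r_j(x)<1$.

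\medskip
\emph{Step 1: $M$ is semiconvex on $\{M>0\}$.} It suffices to find, at each point $x$ of this set, a local minorant of the form
\begin{equation}\label{eq-minor}
x'\mapsto\rho_k(x')-A|x'-p|^2-\tfrac12|x'|^2
\end{equation}
which equals $M$ at $x$. Choose $j$ with $M(x)=M_j(x)$.

Suppose first that $\rho_l(x)<\rho(x)$ for some $l$. By \eqref{eq-max}, all other $\rho_i$ equal $\rho$ near $x$. So $\mu_j$ coincides near $x$ with one of the $\rho_k$, and \eqref{eq-sing} gives the minorant.

Suppose next that all $\rho_i(x)$ are equal. Then $x\in Z$ and $r_j(x)=\min_ir_i(x)$. Thus all $\varphi_i$, and hence $\Phi$, extend to $B(x,r_j(x))$. Let $p$ be a singular point of $\varphi_j$ on its boundary. Any two of the $\varphi_i$ determine $\Phi$, so at most one of them extends near $p$. Hence there is $k$ such that $r_i(x')\le|x'-p|$ for all $i\ne k$ and all $x'$ near $x$. By \eqref{eq-max} we also have $\max_{i\ne k}\mu_i\ge\rho_k$. Therefore \eqref{eq-minor} is the required minorant.

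\medskip
\emph{Step 2: $M=0$.} Otherwise $M$ has a positive maximum at an interior point $x_0$. Apply Jensen's lemma to $M-\frac14|x-x_0|^2$. We obtain a subset of $\{M>0\}$, of positive measure, on which $M$ is twice differentiable and
\begin{equation}\label{eq-levi}
\mathcal LM(v)\le\tfrac14|v|^2\qquad(v\in\C^2).
\end{equation}
For some $j$ and $k$, the equality $M=\rho_k-Ar_j^2-\frac12|x|^2$ holds on a part of this subset of positive measure, contained in $\{r_j<1\}$. Take a density point of this part at which $\rho_k$ and $r_j^2$ are twice differentiable. At this point the two sides have the same second-order expansion.

Since the dimension is two, there is $v\ne0$ with $\partial r_j(v)=0$. Plurisubharmonicity of $-\log r_j^2$ gives $\mathcal L(r_j^2)(v)\le0$. Hence $\mathcal LM(v)\ge|v|^2-\frac12|v|^2$, which contradicts \eqref{eq-levi}.

\medskip
\emph{Step 3: the extension.} By Step 2 and \eqref{eq-mon},
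\[
Ar_j(\tau e)^2\ge c\tau-\tau^2/2 .
\]
Fix $\tau>0$ so small that $r_j(\tau e)>3\tau$ for all $j$. The germ of $\Phi$ at $\tau e\in Z$ then extends to a holomorphic map $\tilde\Phi$ on $B(\tau e,3\tau)$. Let $y\in W_j$ be close to $0$. By \eqref{eq-mon}, the segment from $y$ to $y+\tau e$ lies in $W_j$. It also lies in $B(\tau e,3\tau)$, and $\tilde\Phi|_{N_j}=\varphi_j$ near its endpoint. So the same equality holds near $y$.
\end{proof}

Taking $m=2$ and $\rho_1=\rho_2=\rho$, we recover the familiar fact that functions holomorphic on $\{\rho>0\}$ near $0$ extend across $0$.

\section{Separation of singularities on sublevel sets}\label{sc-rl}

We now work under the hypotheses of Theorem \ref{th-sep}, with $n=2$ and $X\neq\varnothing$. The indices are $j=1,2,\dots$. The set $X$ is open and closed in $D_i\cap D_j$ for $i\ne j$, so it is pseudoconvex. Put
\[
\delta(z)=\min(1,\dist(z,\C^2\setminus X)),\qquad \delta_j(z)=\min(1,\dist(z,\C^2\setminus D_j)).
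\]
A ball in $D_i\cap D_j$ with center in $X$ lies in $X$. Hence $\delta=\min(\delta_i,\delta_j)$ on $X$. For a real linear function $\ell$ define
\[
\psi=-\log\delta+|z|^2-\ell,\qquad\psi_j=-\log\delta_j+|z|^2-\ell .
\]
These are exhaustion functions of $X$ and $D_j$. They are semiconvex, because $-\log\delta_j$ is the supremum of $0$ and the functions $-\log|z-b|$ with $b\notin D_j$. The functions $\psi-|z|^2$ and $\psi_j-|z|^2$ are plurisubharmonic, and
\begin{equation}\label{eq-psi}
\max(\psi_i,\psi_j)=\psi\quad\text{on $X$, for }i\ne j.
\end{equation}

We choose $\ell$ so that $\psi$ has at most countably many critical points. Almost every $\ell$ has this property. Indeed, the graph of the subdifferential of a semiconvex function is locally a Lipschitz image of a subset of $\R^4$, by Minty's parametrization. By the area formula, almost every fiber of its projection to the gradient variable is at most countable.

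We use the notation
\[
X^t=\{\psi<t\},\quad D_j^t=\{\psi_j<t\},\quad L^s=\{\psi\le s\},\quad L_j^s=\{\psi_j\le s\}.
\]
For $s<t$, the compact sets $L^s$ and $L_j^s$ have bases of pseudoconvex neighborhoods. By the Oka--Weil theorem, $\Ol(X^t)$ is dense in $\Ol(L^s)$ and $\Ol(D^t_j)$ is dense in $\Ol(L_j^s)$; see \cite[Section 4.3]{Hor}.

We need two published results.

\begin{enumerate}[label=(\alph*)]
\item \emph{Martineau--Harvey duality} \cite{Mar,Mor}. Let $K\subset\C^2$ be compact, with a basis of pseudoconvex neighborhoods. Then $H^{0,1}(\C^2\setminus K)$ is isomorphic to the dual space $\Ol(K)'$. The pairing is
\[
\langle\alpha,f\rangle=\int f\,\db\chi\wedge\alpha\wedge dz_1\wedge dz_2,
\]
where $\chi=1$ near $K$ and $\chi$ has compact support in the domain of $f$. In particular, the isomorphism is compatible with enlarging $K$.
\item \emph{Surjectivity criterion} \cite[26.1]{MV}. A continuous linear map of Fr\'echet spaces is onto if and only if the inverse image of every bounded set under its transpose is bounded.
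\end{enumerate}

\begin{prop}\label{pr-level}
Let $t$ be a noncritical value of $\psi$, and consider finitely many indices $j=1,\dots,m$, with $m\ge2$. Then the map
\[
u:\Ol(X^t,E)\times\prod_{j=1}^m\Ol(D_j^t,E_j)\to\mathcal G:=\prod_{j=1}^m\Ol(X^t,E_j),\qquad u(F,(f_j))=(\lambda_jF+f_j),
\]
is onto.
\end{prop}

\begin{proof}
The critical set is closed, so for $s_0<t$ close to $t$ there is no critical value in $[s_0,t]$. Fix such an $s_0$. For $T=(T_j)\in\mathcal G'$, let $\|T\|_s$ and $|T|$ be the least constants in $[0,\infty]$ such that
\[
|T(h)|\le\|T\|_s\sup_{L^s}|h|,\qquad
|T(u(F,(f_j)))|\le|T|\max\Big(\sup_{L^{s_0}}|F|,\ \max_j\sup_{L_j^{s_0}}|f_j|\Big).
\]
In Steps 1--3 we prove that
\begin{equation}\label{eq-claim}
|T|<\infty\quad\Longrightarrow\quad\|T\|_s<\infty\ \text{ for all }s\in(s_0,t).
\end{equation}
Assume that $|T|<\infty$. Let $s<t$ be the infimum of the numbers $s'>s_0$ with $\|T\|_{s'}<\infty$, and suppose that $s>s_0$.

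\medskip
\emph{Step 1: representing forms.} Each $T_j$ extends continuously to $\Ol(L^s,E_j)$. By (a), it is represented by a closed $E_j^*$-valued $(0,1)$-form $\alpha_j$ on $\C^2\setminus L^s$. Since $|T|<\infty$, the restriction of $T_j$ to $\Ol(D_j^t,E_j)$ is also represented by a closed form $\beta_j$ on $\C^2\setminus L_j^{s_0}$. The two forms define the same functional on $\Ol(L_j^s,E_j)$, by density. Hence
\begin{equation}\label{eq-ex1}
\alpha_j-\beta_j\ \text{ is exact on }\C^2\setminus L_j^s .
\end{equation}
In the same way there is a closed $E^*$-valued form $\beta_0$ on $\C^2\setminus L^{s_0}$ such that
\begin{equation}\label{eq-ex2}
\sum_j\lambda_j^*\alpha_j-\beta_0\ \text{ is exact on }\C^2\setminus L^s .
\end{equation}
Note that $\lambda_j^*$ is injective and that its image is the annihilator of $N_j:=\ker\lambda_j$. The spaces $N_j$ are pairwise complementary.

\medskip
\emph{Step 2: if $\psi(b)=s$, then every $\alpha_j$ is exact on $B\setminus L^s$ for a small ball $B$ centered at $b$.} We shrink $B\subset X$ when necessary. The form $\beta_0$ is defined on $B$ and hence exact there. By \eqref{eq-ex2}, there is a function $P_0$ on $B\cap\{\psi>s\}$ with $\db P_0=\sum\lambda_j^*\alpha_j$. Similarly, if $\psi_j(b)=s$, then \eqref{eq-ex1} gives a function $P_j$ on $B\cap\{\psi_j>s\}$ with $\db P_j=\alpha_j$.

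Suppose that $\psi_k(b)<s$ for some $k$. By \eqref{eq-psi}, $\psi_j=\psi$ near $b$ for all $j\ne k$. So these $\alpha_j$ are exact on $B\setminus L^s$. Then $\lambda_k^*\alpha_k$ is exact as well, and so is $\alpha_k$.

Suppose now that $\psi_j(b)=s$ for all $j$. Put $\rho_j=\psi_j-s$ and use the notation of Lemma \ref{lm-ext}, with $b$ as origin. The maps
\[
\Phi=P_0-\sum_j\lambda_j^*P_j\ \text{ on }Z,\qquad
\varphi_j=\Big(P_0-\sum_{i\ne j}\lambda_i^*P_i\Big)\Big|_{N_j}\ \text{ on }W_j
\]
are holomorphic, and $\varphi_j=\Phi|_{N_j}$ on $Z$. Let $\tilde\Phi$ be given by the lemma. On $W_j\cap B$, the map $P_0-\tilde\Phi-\sum_{i\ne j}\lambda_i^*P_i$ annihilates $N_j$. It therefore equals $\lambda_j^*P_j'$ for a smooth function $P_j'$. We have $\db P_j'=\alpha_j$, and $P_j'=P_j$ on $Z$. By \eqref{eq-psi},
\[
W_j\cap\{\rho_j>0\}=Z,\qquad W_j\cup\{\rho_j>0\}=\{\psi>s\}
\]
in $B$. So $P_j$ and $P_j'$ together form a primitive of $\alpha_j$ on $B\setminus L^s$.

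\medskip
\emph{Step 3: lowering the level.} Let $\iota:\C^2\setminus L^s\to\C^2$ be the inclusion, and let $C=\C^2\setminus X^s$. Since $s$ is noncritical, $C$ is the closure of $\C^2\setminus L^s$. By the scalar case of Lemma \ref{lm-ext}, the sheaf $\iota_*\Ol$ is the restriction of $\Ol$ to the closed set $C$, extended by zero. The Leray spectral sequence gives an exact sequence
\[
0\to H^1(C,\Ol)\to H^1(\C^2\setminus L^s,\Ol)\to H^0(\C^2,R^1\iota_*\Ol).
\]
By Step 2, the class of each component of $\alpha_j$ has image zero in the last group. It therefore comes from $H^1(C,\Ol)$, which is the direct limit of $H^1(V,\Ol)$ over the open sets $V\supset C$. Each such $V$ contains $\C^2\setminus L^{s'}$ for some $s'<s$. By (a), all $T_j$ extend continuously to $\Ol(L^{s'},E_j)$ for some $s'<s$. This contradicts the choice of $s$ and proves \eqref{eq-claim}.

\medskip
\emph{Step 4: the estimate.} Fix $s_0<s_1<s_2<t$. The space of all $T$ with $|T|+\|T\|_{s_2}<\infty$ is a Banach space. By \eqref{eq-claim}, the lower semicontinuous seminorm $\|\cdot\|_{s_1}$ is finite on it, and hence bounded:
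\begin{equation}\label{eq-peetre}
\|T\|_{s_1}\le C_0\big(|T|+\|T\|_{s_2}\big).
\end{equation}
By Montel's theorem, every sequence bounded for $\|\cdot\|_{s_1}$ has a subsequence which converges for $\|\cdot\|_{s_2}$. It follows that the space $\{T:|T|=0\}$ is finite-dimensional.

This space is the annihilator of the range of $u$. So it is stable under the transposes of $z_1$ and $\partial/\partial z_1$, whose commutator is $\pm1$. Taking traces shows that the space is zero; this argument goes back to Laufer \cite{Lau}.

We conclude that $\|T\|_{s_1}\le C_1|T|$ for some $C_1$. Otherwise there would be a sequence with $\|T^k\|_{s_1}=1$ and $|T^k|\to0$. By \eqref{eq-peetre}, a subsequence would converge for $\|\cdot\|_{s_1}$ to some $T\neq0$ with $|T|=0$.

Bounded subsets of the dual of a Fr\'echet space are equicontinuous, and $s_0$ may be taken arbitrarily close to $t$. So criterion (b) applies.
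\end{proof}

\section{Chains of invariant subspaces}\label{sc-ch}

To pass from $X^t$ to $X$, we must approximate elements of the kernel of $u$. Proposition \ref{pr-level} gives no control over these kernels when $t$ crosses a critical value. Theorem \ref{th-chain} shows that, on a fixed compact set, approximation can fail only finitely often.

\begin{proof}[Proof of Theorem \ref{th-chain}]
Choose $\epsilon>0$ such that the closed $\nu\epsilon$-neighborhoods $K_\nu$ of $K$, $0\le\nu\le5$, are compact in $U$. Let $\|\cdot\|_\nu$ be the supremum norm on $K_\nu$. All constants $c,C,C_1,C_2$ below are positive and depend only on $U,K,r$.

Put $\partial^{[\beta]}=\partial^\beta/\beta!$. Let $\mathcal P_d$ be the set of operators
\[
P=\sum_{|\alpha|+|\beta|\le d}p_{\alpha\beta}\,z^\alpha\partial^{[\beta]},\qquad p_{\alpha\beta}\in\mathbb Z,\quad|p_{\alpha\beta}|\le2^d .
\]
By the Cauchy estimates, for $d\ge1$ and $P\in\mathcal P_d$,
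\begin{equation}\label{eq-cauchy}
\|Pg\|_\nu\le e^{C_1d}\|g\|_{\nu+1}.
\end{equation}

Let $P\ne0$, and choose $p_{\alpha\beta}\ne0$ with $|\alpha|+|\beta|$ maximal. Take $\beta_k$ commutators with $z_k$, and then $\alpha_k$ commutators with $\partial_k$, for all $k$. Dividing by $\alpha!$, we obtain
\begin{equation}\label{eq-comm}
p_{\alpha\beta}\,\mathrm{Id}=\sum_{\mu\le\beta,\ \gamma\le\alpha}\pm\binom{\beta}{\mu}\,\partial^{[\alpha-\gamma]}z^{\beta-\mu}\,P\,z^\mu\partial^{[\gamma]}.
\end{equation}

Let $M'\subset M$ be invariant subspaces such that $M'$ is not dense in $M$ on $K$. Put $|g|_\nu=\inf_{g'\in M'}\|g-g'\|_\nu$, and choose $f\in M$ with $|f|_0=1$. Since $M'$ is invariant, the Cauchy estimates also hold for these seminorms. After increasing $C_1$, identity \eqref{eq-comm} gives
\begin{equation}\label{eq-low}
\max_Q|PQf|_1\ge e^{-C_1d}\qquad(0\ne P\in\mathcal P_d),
\end{equation}
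where $Q$ ranges over the monomials $z^\mu\partial^{[\gamma]}$ with $|\mu|+|\gamma|\le d$. From now on $d$ is large, depending on $f$.

\medskip
\emph{Step 1: only $O(d^n)$ monomials are needed.} Let $\mathcal N$ consist of the functions which vanish to order $\lceil4C_1d/\log2\rceil$ on a fixed finite $\epsilon/2$-net of $K_3$. This space has codimension at most $C_2d^n$ in $\Ol(U,\C^r)$. By the Schwarz lemma,
\[
\|g\|_3\le e^{-4C_1d}\|g\|_4\qquad(g\in\mathcal N).
\]
Consider the images of the functions $Qf$ in the quotient by $\mathcal N$. Choose among them a basis $Q_1f,\dots,Q_mf$ of their span whose determinant has maximal modulus. Then $m\le C_2d^n$. By Cramer's rule, every $Qf$ has the form
\[
Qf=\sum_{i=1}^mc_iQ_if+g,\qquad|c_i|\le1,\quad g\in\mathcal N .
\]
By \eqref{eq-cauchy}, $\|g\|_4\le(m+1)e^{C_1d}\|f\|_5$. Therefore
\[
\|Pg\|_1\le(m+1)e^{-2C_1d}\|f\|_5\le\tfrac12e^{-C_1d}.
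\]
Put $\eta=e^{-2C_1d}$. Together with \eqref{eq-low}, we obtain for large $d$
\begin{equation}\label{eq-low2}
\max_{1\le i\le m}|PQ_if|_1\ge2\eta\qquad(0\ne P\in\mathcal P_d).
\end{equation}

\emph{Step 2: a large separated set.} Let $\mathcal P_d^+$ consist of the operators in $\mathcal P_d$ with nonnegative coefficients. It has at least $\exp(d^{2n+1}/C)$ elements, and their differences lie in $\mathcal P_d$. For each $i$, choose a maximal subset $\Sigma_i$ of $\{PQ_if:P\in\mathcal P_d^+\}$ whose mutual distances for $|\cdot|_1$ are at least $\eta$.

Assign to each $P\in\mathcal P_d^+$ a tuple in $\Sigma_1\times\dots\times\Sigma_m$ whose $i$-th entry is at distance less than $\eta$ from $PQ_if$. By \eqref{eq-low2}, this assignment is injective. Since $m\le C_2d^n$, one of the sets $\Sigma_i$ has at least $\exp(cd^{n+1})$ elements. Its elements lie in $M$ and satisfy
\[
\|g\|_2\le e^{2C_1d}\|f\|_5\le e^{3C_1d}.
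\]
The constant $c$ does not depend on $M$, $M'$ or $f$.

\medskip
\emph{Step 3: adding along the chain.} Apply Step 2 to all pairs $M_i\subset M_{i-1}$, with the same large $d$. We obtain sets $\Sigma^{(i)}\subset M_{i-1}$ which are $\eta$-separated modulo $M_i$. Consider all sums $g_1+\dots+g_N$ with $g_i\in\Sigma^{(i)}$.

Suppose that two tuples first differ at the index $i$. The difference of their sums is then congruent to $g_i-g_i'$ modulo $M_i$, so its norm $\|\cdot\|_1$ is at least $\eta$. We thus have at least $\exp(Ncd^{n+1})$ functions which are $\eta$-separated on $K_1$ and bounded by $Ne^{3C_1d}$ on $K_2$.

On the other hand, let $A\ge2\eta$. A family which is $\eta$-separated on $K_1$ and bounded by $A$ on $K_2$ has at most $\exp(C\log^{n+1}(A/\eta))$ elements \cite{KT}. To see this, truncate the Taylor series at the points of a finite net at an order comparable to $\log(A/\eta)$, and discretize the coefficients. Hence
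\[
Ncd^{n+1}\le C(5C_1d+\log N)^{n+1}.
\]
Letting $d\to\infty$ gives $N\le C(5C_1)^{n+1}/c$.
\end{proof}

\section{Proofs of the main theorems}\label{sc-pf}

\begin{proof}[Proof of Theorem \ref{th-sep}]
The case $n=1$ follows from the case $n=2$ by taking products with $\C$. So let $n=2$, and choose noncritical values $t_2<t_3<\cdots$ of $\psi$ which tend to infinity. Let $u_k$ be the map of Proposition \ref{pr-level} for the level $t_k$ and the indices $j\le k$ which occur in the family. It is onto. Let $S_k$ be its kernel.

For $y=(F,(f_j))$ defined at a level higher than $k$, put
\[
p_k(y)=\max\Big(\sup_{L^{t_k}}|F|,\ \max_{j\le k}\sup_{L_j^{t_k}}|f_j|\Big).
\]
Let $U$ be the disjoint union of $X^{t_{k+1}}$ and the sets $D_j^{t_{k+1}}$, $j\le k$. We regard $E$ and the $E_j$ as subspaces of one space $\C^r$. The restrictions of the spaces $S_l$, $l>k$, form a decreasing sequence of subspaces of $\Ol(U,\C^r)$. These subspaces are invariant, because the maps $\lambda_j$ are constant.

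By Theorem \ref{th-chain}, their closures for $p_k$ are eventually constant. So there is $l(k)>k$ such that each element of $S_{l(k)}$ can be approximated for $p_k$ by elements of $S_l$, for every $l\ge l(k)$. We may assume that $l(k)$ is increasing.

We now choose solutions $y_k$ of $u_{l(k)}y_k=(h_j)$ inductively. Given $y_k$, take any solution $y'$ at the level $l(k+1)$. The restriction of $y'-y_k$ lies in $S_{l(k)}$. So there is $y''\in S_{l(k+1)}$ with $p_k(y'-y_k-y'')\le2^{-k}$. Put $y_{k+1}=y'-y''$.

The sequence $(y_k)$ converges locally uniformly. Its limit consists of functions $F\in\Ol(X,E)$ and $f_j\in\Ol(D_j,E_j)$ with $\lambda_jF+f_j=h_j$ on $X$ for all $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-main}]
Clearly (i) implies (ii). Statement (iii) is automatic for $n=1$, and for $n=2$ it follows from (ii) by Proposition \ref{pr-nec}.

Assume (iii). Apply Theorem \ref{th-sep} to the slices $D_I$ and the maps $\pi_I$, for $I\in\mathbb J$. For the other indices, every holomorphic function on $X$ extends to $D_I$. Hence the map \eqref{eq-map} is onto, and Proposition \ref{pr-coh} gives (i).
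\end{proof}

As in complex analysis, exactness solves division problems.

\begin{cor}
Let $n\le2$ and let $\Omega\subset\HH^n_s$ be a domain of existence. Let $p_1,\dots,p_m$ be polynomials with real coefficients and no common zero in $\Omega$. Then every slice regular function on $\Omega$ has the form $\sum p_kf_k$ with $f_k$ slice regular.
\end{cor}

\begin{proof}
The functions $p_k$ and $\overline{p_k}/\sum|p_l|^2$ act on $\mathcal A^q(\Omega)$ by left multiplication. So the Koszul complex of $p_1,\dots,p_m$ on $\mathcal A^q(\Omega)$ is exact for every $q$. Its differential commutes with $\db$. By Theorem \ref{th-main} and the usual diagram chase, the Koszul complex on $H^0(\Omega)$ is exact too.
\end{proof}

\section{Counterexample in three variables}\label{sc-ex}

\begin{proof}[Proof of Theorem \ref{th-three}]
Choose $I_1,I_2,I_3\in\Sph$ such that the six units $\pm I_k$ are distinct. In $\C^n$ put
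\[
X=\{|\Ima z_l|<1,\ l=1,2,3\},
\]
and for $k=1,2,3$ put
\[
D_{\pm I_k}=\{\pm\Ima z_k>-1,\ \ |\Ima z_l|<1\text{ for }l\in\{1,2,3\}\setminus\{k\}\}.
\]
Put $D_I=X$ for all other $I$. These convex sets are the slices of a slice-open set $\Omega$. Any two of them, with different indices, intersect in $X$. So $\Omega$ is $2$-path-symmetric.

Let $g$ be holomorphic on $\{\Ima\zeta<1\}$, with the line $\Ima\zeta=1$ as natural boundary. Take $0\ne w_k\in\ker\pi_{I_k}$, so that $\bar w_k\in\ker\pi_{-I_k}$. Put
\[
F(z)=\sum_{k=1}^3\Big(g(z_k)\,w_k+\overline{g(\bar z_k)}\,\bar w_k\Big).
\]
This function satisfies $F(\bar z)=\overline{F(z)}$. The function $\pi_IF$ is singular along the face $\Ima z_k=\pm1$ of $X$, unless $I=\pm I_k$ with the same sign. In that case the corresponding term vanishes. Hence $\pi_IF$ has exactly $D_I$ as its domain of existence, and $\Omega$ is a domain of existence.

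Let $p$ be a nonzero polynomial in one variable with $p(0)=0$, and put
\[
h(z)=p\Big(\frac1{z_1+z_2+z_3-3i}\Big)\in\Ol(X).
\]
Consider the family with $h_{I_1}=h\cdot1$ and $h_I=0$ for $I\ne I_1$. Suppose that it lies in the range of \eqref{eq-map}. Since $\pi_{I_1}$ factors linearly through $(\pi_{I_2},\pi_{I_3})$, we then have
\begin{equation}\label{eq-dec}
h\in\Ol(D_{I_1})+\Ol(D_{I_2})+\Ol(D_{I_3}).
\end{equation}

For a function $f$ holomorphic on $X$, let $a_m(f)$ be the coefficient of $\prod_{k=1}^3(z_k-i/2)^m$ in its Taylor series at $(i/2,i/2,i/2,0,\dots,0)$. The set $D_{I_k}$ contains a polydisc about this point whose first three radii are $3/2,1/2,1/2$, in some order. So \eqref{eq-dec} and the Cauchy estimates give
\[
\limsup_{m\to\infty}|a_m(h)|^{1/m}\le8/3 .
\]
However, direct expansion shows that
\[
|a_m(h)|=|q(m)|\,\frac{(3m)!}{(m!)^3}\Big(\frac23\Big)^{3m}
\]
with a nonzero polynomial $q$. Hence $|a_m(h)|^{1/m}\to8$, a contradiction. The polynomials $p$ therefore span an infinite-dimensional subspace of the cokernel of \eqref{eq-map}. By Proposition \ref{pr-coh}, $\dim H^1(\Omega)=\infty$.
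\end{proof}

The same example shows that Corollary \ref{co-three} fails in $\C^3$, even for convex sets.

\section{Final remarks}

For $n\ge3$, Proposition \ref{pr-coh} still shows that $H^1(\Omega)$ is the only possible obstruction when the slices are pseudoconvex. We do not give a geometric criterion for its vanishing in these dimensions.

Aronszajn's theorem and Corollary \ref{co-three} suggest the following question. If $n+1$ pseudoconvex open sets in $\C^n$ have the same pairwise intersection $X$, is every holomorphic function on $X$ a sum of functions holomorphic on these sets? Theorem \ref{th-chain} and Step 4 of Proposition \ref{pr-level} are independent of the dimension. What is missing for $n\geq3$ is a version of Lemma \ref{lm-ext} for cohomology classes of degree $n-2$.

\end{document}
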